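\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short derivation of coupled KPZ equations]{A short derivation of coupled KPZ equations from interacting diffusions}
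\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KPZ equation, stochastic Burgers equation, interacting diffusion, Boltzmann-Gibbs principle}
\subjclass[2020]{60H15, 60K35}

\begin{abstract}
We give a short proof of Hayashi's theorem that the equilibrium fluctuations of multi-species interacting diffusions converge, at high temperature, to the coupled stochastic Burgers equation. We write the whole nonlinear part of the current as a single divergence. One identity with three terms then gives the second-order Boltzmann-Gibbs principle and removes the cubic terms, and one use of this principle gives both tightness and the limiting equation. The algebraic constraint that the original theorem imposes on the potential is not needed. We also correct the formula for the last term of the speed of the moving frame. It is unchanged for one species and in all of Hayashi's examples, but we show that the correction is necessary in general.
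\end{abstract}

\maketitle

\section{Introduction}

The Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}
\[
\partial_t h=\tfrac12\partial_x^2h-\gamma(\partial_xh)^2+\dot W
\]
describes a one-dimensional interface that grows under a space-time white noise $\dot W$. Bertini and Giacomin \cite{BG} derived it from the weakly asymmetric exclusion process. Many later derivations use the energy solutions of Gon\c{c}alves and Jara \cite{GJ}, in the form refined by Gubinelli and Jara \cite{GuJ}. For interacting diffusions with weak asymmetry, see \cite{DGP}.

Systems with $d$ conserved quantities lead to the coupled KPZ equations \cite{EK,FH}. The slopes $\X^i=\partial_xh^i$ then solve the coupled stochastic Burgers equation
\begin{equation}\label{eq:SBE}
\partial_t\X^i=\tfrac12\partial_x^2\X^i-\gamma^i_{ab}\,\partial_x(\X^a\X^b)+\partial_x\dot W^i,\qquad i=1,\dots,d,
\end{equation}
with independent noises $\dot W^i$. This system was obtained from weakly asymmetric models in \cite{BFS,BM}. Hayashi \cite[Theorem 2.7]{H} obtained it from totally asymmetric diffusions driven by a potential $V_\beta(u)=\beta^{-2}V(\beta u)$, which becomes harmonic as the inverse temperature $\beta$ tends to zero. His theorem extends the result of Jara and Moreno Flores \cite{JM} on the O'Connell-Yor polymer \cite{OY}. Chains of oscillators in similar regimes are studied in \cite{GH,HO}.

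This paper gives a simpler proof of Hayashi's theorem. The difficulty is that a static estimate just fails to discard the cubic term in the Taylor expansion of the current. In \cite{H}, the factors of each quadratic and cubic monomial are moved to distinct sites by six identities involving the generator. Separate dynamical estimates then treat the range of the generator, the quadratic products and the cubic products. The cases of equal species are taken from \cite{JM}. Tightness uses blocks of all intermediate sizes, and the argument is repeated for the reversed process.

To explain our approach, let $w=\nabla V_\beta-\lambda$ be the centered current and $\bar u$ the centered conserved quantity. Let $D^a=w^a-\partial_a$ be the adjoint of $\partial_a$ under the single-site equilibrium measure. A computation at a single site gives
\[
w^i-\big((I+\beta\Lambda+\beta^2\Xi)\bar u\big)^i=\beta D^ag^i_a+o(\beta^2),\qquad g^i_a=\gamma^i_{ab}w^b+o(1),
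\]
with explicit matrices $\Lambda,\Xi$ and centered functions $g^i_a$. The cubic terms are now in the $o(1)$ part of $g^i_a$. We then average the \emph{operator} $D^a$ over a macroscopic block. This produces a factor of order $n^{-1/2}$, where $n$ is the number of sites, after which any $o(1)$ part of $g^i_a$ is statically negligible. The entire replacement is the identity \eqref{eq:key}. It needs no estimate for cubic terms, no distinction between equal and different species, and no intermediate block sizes.

The model and the expansion around the harmonic potential are from \cite{H}, but we use no lemma of \cite{H} or \cite{JM}. Apart from textbook probability, we quote only Mitoma's criterion and, as \cite{H} does, the uniqueness of energy solutions. Several ideas are borrowed. Telescoping over a block in one step, without a spectral gap, is the method of \cite{GJS,JM,BM}; the last two are the closest precedents for Theorem \ref{thm:BG}. Lemma \ref{lem:FB} is the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}, for divergences as in \cite{S}. Such decompositions are used for the Burgers equation in \cite{GuJ,DGP}. Reversing time by Girsanov's theorem is classical \cite{F}, and our backward noise is the analogue of the output process in \cite{OY}. That the first two Hermite coefficients of a nonlinearity give the transport and Burgers terms is familiar from \cite{GP16}.

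Our matrix $\Xi$ differs from the one printed in \cite{H} for some potentials with $d\ge2$, and for those the printed statement cannot hold. Theorem \ref{thm:main} contains every case in which it does hold and gives the correct limiting equation in the others. See Remark \ref{rem:compare} and Example \ref{ex:counter}.

\subsection*{Organization of the Paper}
Section \ref{sec:model} presents the model, the theorem and the martingale decomposition. Section \ref{sec:BG} proves the Boltzmann-Gibbs principle. Tightness follows in Section \ref{sec:tight}, and the limit is identified in Section \ref{sec:limit}. Section \ref{sec:taylor} contains the single-site computation.

\subsection*{Notations}
The letters $a,b,c,i,k$ denote species and are summed over $\{1,\dots,d\}$ when repeated in a product. Sums over $j$ run over $\T_n=\mathbb Z/n\mathbb Z$. Test functions $\varphi,\psi$ belong to $\mathcal S(\T)=C^\infty(\T)$, where $\T=\R/\mathbb Z$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\T)$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The horizon $T$ is fixed. Constants $C$ do not depend on $n$, and any dependence on $\varepsilon$ or $\varphi$ is shown by a subscript.

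\section{Model and Result}\label{sec:model}

\subsection{Coupled KPZ Equation}
Let $\gamma^i_{ab}$ be symmetric in its three indices (the trilinear condition). We allow a transport term with a constant matrix $\Theta$ and consider, on $[0,T]\times\T$,
\begin{equation}\label{eq:SBEdrift}
\partial_t\X^i=\tfrac12\partial_x^2\X^i-\gamma^i_{ab}\,\partial_x(\X^a\X^b)-\Theta^i_k\,\partial_x\X^k+\partial_x\dot W^i .
\end{equation}
A process $\X$ with paths in $C([0,T],\mathcal S'(\T)^d)$ satisfies \textbf{(S)} if, for each $t$, the components of $\X_t$ are independent white noises of unit variance. In that case $\X_t$ extends to $L^2(\T)$ by isometry. With $\iota^\varepsilon_x=\varepsilon^{-1}\one_{[x,x+\varepsilon)}$, put
\[
\A^{\varepsilon,ab}_{s,t}(\varphi;\X)=\int_s^t\!\int_\T\X^a_r(\iota^\varepsilon_x)\,\X^b_r(\iota^\varepsilon_x)\,\varphi'(x)\,dx\,dr .
\]
The process satisfies \textbf{(EC)} if there is a constant $\kappa$ such that
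\[
\E\big|\A^{\varepsilon,ab}_{s,t}(\varphi;\X)-\A^{\varepsilon',ab}_{s,t}(\varphi;\X)\big|^2\le\kappa(t-s)\varepsilon\|\varphi'\|^2
\]
for all $a,b,\varphi$, all $0\le s\le t\le T$ and all $0<\varepsilon'<\varepsilon<1$. Then $\A^{\varepsilon,ab}_{0,t}(\varphi;\X)$ has an $L^2$ limit $\A^{ab}_t(\varphi)$ as $\varepsilon\to0$, and we set
\[
\N^i_t(\varphi)=\gamma^i_{ab}\A^{ab}_t(\varphi)+\Theta^i_k\int_0^t\X^k_s(\varphi')\,ds .
\]

\begin{definition}\label{def:energy}
A process $\X$ is a \emph{stationary energy solution} of \eqref{eq:SBEdrift} if the following hold.
\begin{enumerate}
\item It satisfies \textbf{(S)} and \textbf{(EC)}.
\item The processes
\[
\X^i_t(\varphi)-\X^i_0(\varphi)-\frac12\int_0^t\X^i_s(\varphi'')\,ds-\N^i_t(\varphi)
\]
are, up to modification, continuous martingales in the filtration of $\X$. The covariation of those indexed by $(i,\varphi)$ and $(k,\psi)$ is $\one_{i=k}\,t\langle\varphi',\psi'\rangle$.
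\item The same is true, in the filtration of $(\X_{T-t})_{t\le T}$, of
\[
\X^i_{T-t}(\varphi)-\X^i_T(\varphi)-\frac12\int_0^t\X^i_{T-s}(\varphi'')\,ds+\N^i_T(\varphi)-\N^i_{T-t}(\varphi).
\]
\end{enumerate}
\end{definition}

For $\Theta=0$ this is \cite[Definition 2.4]{H}, with the covariations made explicit. We have restored the square in \textbf{(EC)} and the change of sign in (3), as in \cite{BM,JM}.

We quote the following uniqueness theorem: \emph{under the trilinear condition, any two stationary energy solutions of \eqref{eq:SBE} have the same law.} It is due to Gubinelli and Perkowski \cite[Sections 4 and 5.1]{GP20} and is used in this form in \cite{BM,H}. The paper \cite{GP20} is written for white noise of zero spatial mean. The zero mode is covered by the general version in \cite{GPP}, applied to the spaces $H^1(\T;\R^d)\subset L^2(\T;\R^d)$.

\subsection{Model Description}

\begin{assumption}\label{ass}
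The potential $V:\R^d\to\R$ is smooth and convex, with $V(0)=0$, $\nabla V(0)=0$ and $\nabla^2V(0)=I$. Its derivatives of order at most five are bounded by $Ce^{C|u|}$. Moreover, $\Delta V(u)\le C_1(V(u)+1)+C_2\cdot u$ for some $C_1>0$ and $C_2\in\R^d$.
\end{assumption}

Set $\gamma^i_{ab}=\frac12\partial^3_{iab}V(0)$ and $\delta^i_{abc}=\frac16\partial^4_{iabc}V(0)$. Assumption \ref{ass} is \cite[Assumption 2.5]{H} without the algebraic constraint
\begin{equation}\label{eq:constraint}
\gamma^c_{ia}\gamma^c_{kb}=\gamma^c_{ik}\gamma^c_{ab}.
\end{equation}

Fix $\lambda\in\R^d$. For large $n$, let
\[
\beta=n^{-1/2},\qquad V_\beta(u)=\beta^{-2}V(\beta u),\qquad w(u)=\nabla V_\beta(u)-\lambda,
\]
and write $w_j=w(u_j)$. In diffusive time, the model is
\begin{equation}\label{eq:SDE}
du_j=n^2(w_{j-1}-w_j)\,dt+n\,(dB_j-dB_{j-1}),\qquad j\in\T_n,
\end{equation}
where the $B_j$ are independent standard Brownian motions in $\R^d$. Denote its generator by $n^2L$. There is no explosion. Indeed, by Assumption \ref{ass} and the lower bound in Lemma \ref{lem:static}, the function $\Psi=\sum_j(1+V_\beta(u_j))$ is coercive and satisfies
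\[
L\Psi=\sum_j(\Delta V)(\beta u_j)-\frac12\sum_j|w_j-w_{j-1}|^2\le C\Psi .
\]

\subsection{Invariant Measure and Static Estimates}
Let $E_\beta$ denote expectation under the probability density on $\R^d$ proportional to $e^{-V_\beta(u)+\lambda\cdot u}$, and $E_0$ expectation under the Gaussian law $N(\lambda,I)$. A function $f$ is \emph{centered} if $E_\beta f=0$.

\begin{lemma}\label{lem:static}
For each $K>0$ and all small $\beta$, we have $V_\beta(u)\ge K|u|-4K^2$ on $\R^d$. Hence $E_\beta$ is well defined for small $\beta$, and $E_\beta f\to E_0f$ whenever $|f(u)|\le Ce^{C|u|}$.
\end{lemma}

\begin{proof}
Since $V_\beta\to|u|^2/2$ locally uniformly, $V_\beta(u)\ge K|u|$ on the sphere $|u|=4K$ for small $\beta$. By convexity and $V_\beta(0)=0$, the same holds outside the sphere. Inside it, $V_\beta\ge0$. The last claim follows by dominated convergence.
\end{proof}

We start \eqref{eq:SDE} from the product measure
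\[
\nu_n(du)=Z^{-1}e^{-H(u)}\,du,\qquad H(u)=\sum_j\big(V_\beta(u_j)-\lambda\cdot u_j\big),
\]
independently of the noise. This measure is invariant; a proof is included in Lemma \ref{lem:FB}.

We write $O(\beta^m)$ for a function on $\R^d$ bounded by $C\beta^me^{C|u|}$. By Lemma \ref{lem:static}, its $L^2$ and $L^4$ norms are at most $C\beta^m$. With $z=u-\lambda$ and $q^i=\gamma^i_{ab}u^au^b$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
w^i&=z^i+\beta q^i+\beta^2\delta^i_{abc}u^au^bu^c+O(\beta^3),\\
\partial_aw^b&=\one_{a=b}+2\beta\gamma^b_{ac}u^c+O(\beta^2).
\end{aligned}
\end{equation}
Define $D^af=w^af-\partial_af$. Integration by parts shows that $D^af$ is centered when $f$ and $\nabla f$ are $O(1)$. In particular $w$ is centered, so $\bar u=u-E_\beta u$ satisfies $w-\bar u=O(\beta)$. For centered $f$ and real numbers $\alpha_j$, independence gives, under $\nu_n$,
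\begin{equation}\label{eq:indep}
\Big\|\sum_j\alpha_jf(u_j)\Big\|_p\le C\|f\|_p\Big(\sum_j\alpha_j^2\Big)^{1/2},\qquad p=2,4.
\end{equation}

For processes depending on $n$, we write $F\approx G$ if $\sup_{t\le T}\|F(t)-G(t)\|_2\to0$. By the Cauchy-Schwarz inequality, this implies $\E\sup_{t\le T}|\int_0^t(F-G)\,ds|^2\to0$.

\subsection{Main Results}
Define the symmetric matrices
\begin{equation}\label{eq:matrices}
\Lambda^i_k=2\gamma^i_{ka}\lambda^a,\qquad
\Xi^i_k=\big(3\delta^i_{kab}-2\gamma^i_{kc}\gamma^c_{ab}\big)\big(\lambda^a\lambda^b+\one_{a=b}\big)-2\gamma^i_{ab}\gamma^k_{ab}.
\end{equation}
The fluctuation field in a frame of speed $f_n$ is
\[
\X^{n,i}_t(\varphi)=\frac1{\sqrt n}\sum_j\bar u^i_j(t)\,\varphi(x_j(t)),\qquad x_j(t)=\frac{j-f_nt}{n}.
\]

\begin{theorem}\label{thm:main}
Let $V$ satisfy Assumption \ref{ass}, and suppose that $\Lambda=\eta I$. Let $\eta'\in\R$ and $f_n=n^2+\eta n^{3/2}+\eta'n$.
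\begin{enumerate}
\item[(i)] The sequence $\{\X^n\}_n$ is tight in $C([0,T],\mathcal S'(\T)^d)$, and each limit point is a stationary energy solution of \eqref{eq:SBEdrift} with $\Theta=\Xi-\eta'I$.
\item[(ii)] If $\Xi=\eta'I$, then $\X^n$ converges in distribution to the unique stationary energy solution of \eqref{eq:SBE}. If $\Xi\ne\eta'I$, then no subsequence converges to that solution.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
The first assertion of (ii) is \cite[Theorem 2.7]{H}, except that \cite{H} also assumes \eqref{eq:constraint} and prints a matrix $\widetilde\Xi$ in place of $\Xi$. Under \eqref{eq:constraint}, comparing the two formulas gives
\[
\widetilde\Xi^i_k=\Xi^i_k-\frac15\sum_{a:\,a\ne k}\big(\delta^i_{kaa}-2\gamma^i_{kc}\gamma^c_{aa}\big).
\]
The sum vanishes when $d=1$, when $\gamma$ and $\delta$ are diagonal, and when $\delta^i_{kab}=2\gamma^i_{kc}\gamma^c_{ab}$. These cases include all the examples in \cite{H}. The discrepancy arises in \cite[Section 6]{H}: the expression $L(u^a_{j-1}u^b_{j-1}u^c_j)$ contains the terms $-\one_{a=c}u^b_{j-1}-\one_{b=c}u^a_{j-1}$, which are retained there only when $a=b=c$.
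\end{remark}

\subsection{Examples}

\begin{example}[The correction is necessary]\label{ex:counter}
Let $d=2$, $\lambda=0$ and $V(u)=|u|^2/2+|u|^4/4$. Then $\gamma=0$, $\Lambda=0$, $\Xi=4I$ and $\widetilde\Xi=\frac{59}{15}I$. The hypotheses printed in \cite{H} hold with $\eta'=59/15$. In that frame, every limit point has the additional transport term $-\frac1{15}\partial_x\X$. The correct choice is $\eta'=4$.
\end{example}

\begin{example}[Arbitrary coupling]
Condition \eqref{eq:constraint} says that the symmetric matrices $(\gamma^i_{ab})_{a,b}$ commute, so under it \eqref{eq:SBE} splits into scalar equations after a rotation. Theorem \ref{thm:main} applies to every symmetric $\gamma$. Take $\lambda=0$ and
\[
V(u)=\tfrac12|u|^2+\tfrac13\gamma^i_{ab}u^iu^au^b+|u|^2\,(u\cdot Su)+K|u|^4,
\]
with $S$ symmetric and traceless. The last two terms contribute $(2d+8)S$ and a multiple of $I$ to $\Xi$. We may therefore choose $S$ to make $\Xi$ a multiple of $I$, and then choose $K$ so large that Assumption \ref{ass} holds.
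\end{example}

\subsection{Proof Outline}
The following static statement is proved in Section \ref{sec:taylor}.

\begin{proposition}\label{prop:current}
There are smooth centered functions $g^i_a$ and $R^i$ on $\R^d$, depending on $\beta$, such that
\begin{equation}\label{eq:current}
w^i-\bar u^i-\beta\Lambda^i_k\bar u^k-\beta^2\Xi^i_k\bar u^k=\beta D^ag^i_a+\beta^2R^i,
\end{equation}
and such that $\|g^i_a-\gamma^i_{ab}w^b\|_2\to0$ and $\|R^i\|_2\to0$ as $\beta\to0$.
\end{proposition}

Let $\varphi_j,\varphi'_j,\varphi''_j$ denote the values of $\varphi,\varphi',\varphi''$ at $x_j(t)$. By \eqref{eq:SDE} and summation by parts,
\begin{equation}\label{eq:decomp}
\X^{n,i}_t(\varphi)=\X^{n,i}_0(\varphi)+\int_0^tJ^{n,i}(s)\,ds+\M^{n,i}_t(\varphi),
\end{equation}
where
\begin{gather*}
J^{n,i}=\frac1{\sqrt n}\sum_j\Big(n^2(\varphi_{j+1}-\varphi_j)w^i_j-\frac{f_n}{n}\varphi'_j\bar u^i_j\Big),\\
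\M^{n,i}_t(\varphi)=\sqrt n\sum_j\int_0^t(\varphi_j-\varphi_{j+1})\,dB^i_j .
\end{gather*}
The number $n^2(\varphi_{j+1}-\varphi_j)$ differs from $n\varphi_j'+\frac12\varphi_j''$ by at most $C_\varphi/n$. We use \eqref{eq:indep}, first with $w-\bar u=O(\beta)$ and then with \eqref{eq:current}, to obtain
\begin{equation}\label{eq:drift}
\begin{aligned}
J^{n,i}&\approx\tfrac12\X^{n,i}(\varphi'')+\beta^{-1}\sum_j\varphi'_j\big(w^i_j-(1+\eta\beta+\eta'\beta^2)\bar u^i_j\big)\\
&\approx\tfrac12\X^{n,i}(\varphi'')+\Theta^i_k\X^{n,k}(\varphi')+\sum_j\varphi'_j\,(D^ag^i_a)(u_j),
\end{aligned}
\end{equation}
where $\Theta=\Xi-\eta'I$. It remains to express the last sum through $\X^n$.

\section{The Second-order Boltzmann-Gibbs Principle}\label{sec:BG}

Let $\partial^a_j=\partial/\partial u^a_j$ and $D^a_j=w^a_j-\partial^a_j$, acting on functions of the whole configuration. For a function $G(t,u)$, we write $\hat G(t)=G(T-t,u(T-t))$. In particular $\hat u(t)=u(T-t)$.

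\begin{lemma}\label{lem:FB}
The measure $\nu_n$ is invariant. There is a standard Brownian motion $(\hat B_j)_{j\in\T_n}$, in a filtration to which $\hat u$ is adapted, such that for all smooth $\R^d$-valued functions $G_j(t,u)$,
\begin{equation}\label{eq:FB}
n\int_0^t\sum_j(D^a_j-D^a_{j+1})G^a_j\,dr=\sum_j\int_0^tG_j\cdot dB_j+\sum_j\int_{T-t}^T\hat G_j\cdot d\hat B_j .
\end{equation}
Consequently, for $0\le s\le t\le T$,
\begin{equation}\label{eq:KV}
\E\sup_{s\le\tau\le t}\Big|\int_s^\tau\sum_j(D^a_j-D^a_{j+1})G^a_j\,dr\Big|^2\le\frac C{n^2}\int_s^t\sum_j\|G_j(r)\|_2^2\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_j(t)=B_j(t)-n\int_0^tw_j\,dr$ and $\hat Y_j(t)=Y_j(T-t)-Y_j(T)$. Then
\[
u_j=u_j(0)+n(Y_j-Y_{j-1}),\qquad \hat u_j=\hat u_j(0)+n(\hat Y_j-\hat Y_{j-1}).
\]
Let $\PP$ be the law of $(u(0),Y)$, and let $\Q$ be the product of Lebesgue measure and Wiener measure. The map $(u(0),Y)\mapsto(\hat u(0),\hat Y)$ preserves $\Q$, because $\hat u(0)$ is a translate of $u(0)$ when $Y$ is fixed. Since there is no explosion, Girsanov's theorem gives, by localization,
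\begin{equation}\label{eq:density}
\frac{d\PP}{d\Q}=\frac1Z\exp\Big(-H(u(0))-n\sum_j\int_0^Tw_j\cdot dY_j-\frac{n^2}2\sum_j\int_0^T|w_j|^2\,dr\Big).
\end{equation}
Under $\Q$, both $Y$ and $\hat Y$ are Brownian motions. Riemann sums show that a forward and a backward It\^o integral add up to minus the covariation:
\begin{equation}\label{eq:cov}
\sum_j\int_0^tG_j\cdot dY_j+\sum_j\int_{T-t}^T\hat G_j\cdot d\hat Y_j=-n\int_0^t\sum_j(\partial^a_j-\partial^a_{j+1})G^a_j\,dr .
\end{equation}
It\^o's formula, followed by \eqref{eq:cov} with $G_j=w_{j+1}$, yields
\begin{align*}
H(\hat u(0))-H(u(0))&=n\sum_j\int_0^T(w_j-w_{j+1})\cdot dY_j+n^2\sum_j\int_0^T\Delta V_\beta(u_j)\,dr\\
&=n\sum_j\int_0^Tw_j\cdot dY_j+n\sum_j\int_0^T\hat w_{j+1}\cdot d\hat Y_j .
\end{align*}
Therefore \eqref{eq:density} can be rewritten as
\[
\frac{d\PP}{d\Q}=\frac{e^{-H(\hat u(0))}}Z\,\exp\Big(n\sum_j\int_0^T\hat w_{j+1}\cdot d\hat Y_j-\frac{n^2}2\sum_j\int_0^T|\hat w_{j+1}|^2\,dr\Big).
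\]
For fixed $\hat u(0)$, the last factor is a stochastic exponential, so its mean is at most one. Since $\PP$ has mass one, the mean equals one for almost every $\hat u(0)$. Thus $u(T)$ has law $\nu_n$, which proves invariance because $T$ is arbitrary. By Girsanov's theorem,
\[
\hat B_j(t)=\hat Y_j(t)-n\int_0^t\hat w_{j+1}\,dr
\]
is a standard Brownian motion under $\PP$ in the filtration generated by $\hat u(0)$ and $\hat Y$. Expressing $Y,\hat Y$ through $B,\hat B$ in \eqref{eq:cov} gives \eqref{eq:FB}. Doob's inequality and It\^o's isometry give \eqref{eq:KV}.
\end{proof}

\begin{theorem}[The second-order Boltzmann-Gibbs principle]\label{thm:BG}
Let $v\in\R^d$, and let $g=g_\beta$ be smooth centered functions on $\R^d$ with $\|g-v\cdot w\|_2\to0$. For every species $a$, every $0<\varepsilon<1$ and all $0\le s\le t\le T$,
\[
\limsup_{n\to\infty}\E\sup_{s\le\tau\le t}\Big|\int_s^\tau\sum_j\varphi'_j\,(D^ag)(u_j)\,dr-v_b\A^{\varepsilon,ab}_{s,\tau}(\varphi;\X^n)\Big|^2\le C|v|^2(t-s)\varepsilon\|\varphi'\|^2 .
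\]
\end{theorem}

\begin{proof}
Let $\ell=\lfloor\varepsilon n\rfloor$ and $g_j=g(u_j)$, and define the block averages
\[
\vec w^{\,a}_j=\frac1\ell\sum_{m=1}^\ell w^a_{j+m},\qquad \vec D^a_j=\frac1\ell\sum_{m=1}^\ell D^a_{j+m}.
\]
The block does not contain $j$, so $\vec D^a_jg_j=\vec w^{\,a}_jg_j$ and $D^b_j\vec w^{\,a}_j=w^b_j\vec w^{\,a}_j$. Hence
\begin{equation}\label{eq:key}
D^a_jg_j-v_b\vec D^b_j\vec w^{\,a}_j=(D^a_j-\vec D^a_j)g_j+v_b(D^b_j-\vec D^b_j)\vec w^{\,a}_j+(g_j-v\cdot w_j)\,\vec w^{\,a}_j .
\end{equation}
We multiply by $\varphi_j'$, sum over $j$ and integrate in time.

\smallskip
\emph{The first two terms on the right.} For any smooth functions $F_j$, telescoping gives
\[
\sum_j\varphi'_j(D^a_j-\vec D^a_j)F_j=\sum_j(D^a_j-D^a_{j+1})G_j,\qquad G_j=\sum_{m=0}^{\ell-1}\Big(1-\frac m\ell\Big)\varphi'_{j-m}F_{j-m}.
\]
For $F_j=g_j$, independence gives $\sum_j\|G_j\|_2^2\le\ell\|g\|_2^2\sum_j(\varphi'_j)^2$, and $\|g\|_2\to|v|$. For $F_j=\vec w^{\,a}_j$, the Cauchy-Schwarz inequality and $\|\vec w^{\,a}_j\|_2^2\le C/\ell$ give $\sum_j\|G_j\|_2^2\le C\ell\sum_j(\varphi'_j)^2$. Since $\ell n^{-2}\sum_j(\varphi'_j)^2\to\varepsilon\|\varphi'\|^2$ uniformly in time, \eqref{eq:KV} shows that both terms obey the claimed bound.

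\smallskip
\emph{The third term on the right.} Expanding the block average gives a sum of products of centered functions at two distinct sites. Two such products are orthogonal unless they involve the same unordered pair of sites, and each pair occurs at most twice. Thus, uniformly in time,
\[
\Big\|\sum_j\varphi'_j(g_j-v\cdot w_j)\vec w^{\,a}_j\Big\|_2^2\le C_\varphi\,\frac n\ell\,\|g-v\cdot w\|_2^2\longrightarrow0 .
\]

\smallskip
\emph{The second term on the left.} By \eqref{eq:taylor}, $\vec D^b_j\vec w^{\,a}_j$ equals $\vec w^{\,a}_j\vec w^{\,b}_j-\one_{a=b}/\ell$ up to an error of $L^2$ norm at most $C\beta/\ell$. We have $n\beta/\ell\to0$, and $\ell^{-1}\sum_j\varphi'_j\to0$ uniformly in time because $\int_\T\varphi'=0$. So only the product $\vec w^{\,a}_j\vec w^{\,b}_j$ contributes.

If $x\in(x_j,x_{j+1}]$, the interval $[x,x+\varepsilon)$ contains $x_{j+1},\dots,x_{j+\ell}$ and at most one further lattice point. By \eqref{eq:indep} and $w-\bar u=O(\beta)$,
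\[
\big\|\sqrt n\,\vec w^{\,a}_j-\X^{n,a}(\iota^\varepsilon_x)\big\|_4\le C_\varepsilon\beta,\qquad \|\X^{n,a}(\iota^\varepsilon_x)\|_4\le C_\varepsilon .
\]
Integrating over these $x$ and summing over $j$, we conclude that
\[
\sum_j\varphi'_j\vec D^b_j\vec w^{\,a}_j\approx\sum_j\varphi'_j\vec w^{\,a}_j\vec w^{\,b}_j\approx\int_\T\X^{n,a}(\iota^\varepsilon_x)\X^{n,b}(\iota^\varepsilon_x)\varphi'(x)\,dx .
\]
The time integral of the last expression over $[s,\tau]$ is $\A^{\varepsilon,ab}_{s,\tau}(\varphi;\X^n)$.
\end{proof}

\section{Tightness}\label{sec:tight}

We use Mitoma's criterion \cite{M}: a sequence in $C([0,T],\mathcal S'(\T)^d)$ is tight, and has weakly convergent subsequences, if each component tested against each $\varphi$ is tight in $C([0,T],\R)$.

\subsection{Martingale Part}
Along with $\M^n$, consider the backward martingales
\[
\hat\M^{n,i}_t(\varphi)=\sqrt n\sum_j\int_0^t(\hat\varphi_j-\hat\varphi_{j+1})\,d\hat B^i_j .
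\]
The integrands are deterministic. Hence each of $\M^n$ and $\hat\M^n$ is a centered Gaussian process, with covariance converging to $\one_{i=k}(s\wedge t)\langle\varphi',\psi'\rangle$. The fourth moments of their increments are at most $C_\varphi|t-s|^2$, so both sequences are tight by Kolmogorov's criterion.

\subsection{Fluctuation Field}
Fix $i$ and $\varphi$, and set
\begin{align*}
\mathcal E^\varepsilon_t(\X,\M)={}&\X^i_t(\varphi)-\X^i_0(\varphi)-\int_0^t\Big(\tfrac12\X^i_s(\varphi'')+\Theta^i_k\X^k_s(\varphi')\Big)ds\\
&-\gamma^i_{ab}\A^{\varepsilon,ab}_{0,t}(\varphi;\X)-\M^i_t(\varphi).
\end{align*}
For each $a$, apply Theorem \ref{thm:BG} with $g=g^i_a$ and $v_b=\gamma^i_{ab}$. Together with \eqref{eq:decomp} and \eqref{eq:drift}, this gives
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\E\sup_{t\le T}|\mathcal E^\varepsilon_t(\X^n,\M^n)|^2\le C_\varphi\,\varepsilon .
\end{equation}

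For fixed $\varepsilon$, the process $\X^{n,i}(\varphi)-\mathcal E^\varepsilon(\X^n,\M^n)$ is the sum of an initial value bounded in $L^2$, the martingale $\M^{n,i}(\varphi)$, and a time integral. By \eqref{eq:indep}, the integrand is bounded in $L^2$ uniformly in $n$ and $t$. The increments of the integral thus have second moments at most $C_{\varepsilon,\varphi}|t-s|^2$, and the sum is tight. By \eqref{eq:main}, for each $\alpha>0$,
\[
\lim_{\theta\to0}\limsup_{n\to\infty}\PP\Big(\sup_{|t-s|\le\theta}|\X^{n,i}_t(\varphi)-\X^{n,i}_s(\varphi)|>3\alpha\Big)\le\frac{C_\varphi\,\varepsilon}{\alpha^2}.
\]
Since $\varepsilon$ is arbitrary, $\{\X^{n,i}(\varphi)\}_n$ is tight \cite[Theorem 7.3]{B}.

\section{Identification of Limit Points}\label{sec:limit}

Take a subsequence along which $(\X^n,\M^n,\hat\M^n)$ converges in distribution to $(\X,\M,\hat\M)$. At a fixed time, the vectors $\bar u_j$ are independent and centered, with bounded fourth moments and covariance tending to $I$. Lyapunov's central limit theorem gives \textbf{(S)}.

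Next, any finite family of the processes $\A^{\varepsilon,ab}_{0,\cdot}(\varphi;\X^n)$ converges, jointly with the triple, to the corresponding family for $\X$. To see this, replace $\iota^\varepsilon_x$ by $\chi(\cdot-x)$, where $\chi$ is a trigonometric polynomial. The resulting functional is a continuous function of finitely many Fourier modes of the field. By \textbf{(S)} and the Cauchy-Schwarz inequality, the expected supremum of the error for $\X$ is at most
\[
C_\varphi\,\|\iota^\varepsilon_0-\chi\|\,\big(\|\iota^\varepsilon_0\|+\|\chi\|\big).
\]
By \eqref{eq:indep} and the convergence of Riemann sums, the same bound holds for $\X^n$ in the upper limit as $n\to\infty$. Letting $\chi\to\iota_0^\varepsilon$ in $L^2(\T)$ proves the claim \cite[Theorem 3.2]{B}.

\smallskip
\emph{The energy estimate.} Apply Theorem \ref{thm:BG} with $g=w^b$ at two scales $\varepsilon'<\varepsilon$. The microscopic integral is the same at both scales. The triangle inequality and Fatou's lemma therefore give \textbf{(EC)}.

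\smallskip
\emph{The forward equation.} By \eqref{eq:main} and Fatou's lemma, $\E|\mathcal E^\varepsilon_t(\X,\M)|^2\le C_\varphi\varepsilon$. Letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:forward}
\M^i_t(\varphi)=\X^i_t(\varphi)-\X^i_0(\varphi)-\frac12\int_0^t\X^i_s(\varphi'')\,ds-\N^i_t(\varphi).
\end{equation}
In particular, $\M$ is adapted to the completed filtration of $\X$. It is continuous, centered and Gaussian, with covariance $\one_{i=k}(s\wedge t)\langle\varphi',\psi'\rangle$. Its increments after time $s$ are independent of $(\X_r)_{r\le s}$, because this holds for each $n$ and independence passes to weak limits. This proves (2) of Definition \ref{def:energy}.

\smallskip
\emph{The backward equation.} Take $G^a_j=\one_{a=i}\sqrt n(\varphi_j-\varphi_{j+1})$ in \eqref{eq:FB}. This gives
\[
\big(\M^{n,i}_t+\hat\M^{n,i}_T-\hat\M^{n,i}_{T-t}\big)(\varphi)=\int_0^tn^{3/2}\sum_j(2\varphi_j-\varphi_{j+1}-\varphi_{j-1})\,w^i_j\,ds,
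\]
and the integrand is $\approx-\X^{n,i}(\varphi'')$. Pass to the limit, and subtract the identity at time $T-t$ from the one at time $T$:
\[
\hat\M^i_t(\varphi)=\M^i_{T-t}(\varphi)-\M^i_T(\varphi)-\int_{T-t}^T\X^i_s(\varphi'')\,ds .
\]
By \eqref{eq:forward}, this is the process in (3) of Definition \ref{def:energy}. It is continuous, centered and Gaussian with the required covariance. Its increments after time $s$ are independent of $(\X_{T-r})_{r\le s}$, since this holds for each $n$ by Lemma \ref{lem:FB}. This proves (3), and hence Theorem \ref{thm:main}(i).

\smallskip
If $\Theta=0$, uniqueness shows that the whole sequence converges. Conversely, suppose that a limit point also solves \eqref{eq:SBE}. Subtracting the two forward martingales shows that $\int_0^t\Theta^i_k\X^k_s(\varphi')\,ds$ is a continuous martingale of finite variation, so it vanishes. Then $\Theta^i_k\X^k_0(\varphi')=0$ for all $i$ and $\varphi$, and \textbf{(S)} forces $\Theta=0$. This proves Theorem \ref{thm:main}(ii).\qed

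\section{Taylor Expansion Argument}\label{sec:taylor}

\begin{proof}[Proof of Proposition \ref{prop:current}]
Write $\equiv$ for equality up to an additive constant, which may depend on $\beta$. Since $u=z+\lambda$, we have $q^i\equiv\gamma^i_{ab}z^az^b+\Lambda^i_kz^k$. By \eqref{eq:taylor},
\[
\gamma^i_{ab}D^aw^b=\gamma^i_{ab}(w^aw^b-\partial_aw^b)\equiv\gamma^i_{ab}z^az^b+2\beta\gamma^i_{ab}\big(z^aq^b-\gamma^b_{ac}u^c\big)+O(\beta^2).
\]
Comparing this with the expansion of $w^i$ in \eqref{eq:taylor}, we find
\begin{equation}\label{eq:P}
w^i-z^i-\beta\Lambda^i_kz^k-\beta\gamma^i_{ab}D^aw^b\equiv\beta^2P^i+O(\beta^3),
\end{equation}
where the polynomial
\[
P^i=\delta^i_{abc}u^au^bu^c-2\gamma^i_{ab}\big(z^aq^b-\gamma^b_{ac}u^c\big)
\]
does not depend on $\beta$.

There are polynomials $p^i_a$ such that $P^i\equiv(z^a-\partial_a)p^i_a$. This holds for any polynomial, by induction on the degree, because $z^af=(z^a-\partial_a)f+\partial_af$. Gaussian integration by parts gives
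\begin{align*}
E_0[p^i_k]&=E_0[z^kP^i]=E_0[\partial_kP^i]\\
&=3\delta^i_{kab}E_0[u^au^b]-2\gamma^i_{kb}E_0[q^b]-4\gamma^i_{ab}\gamma^b_{kc}E_0[z^au^c]+2\gamma^i_{ab}\gamma^b_{ak}=\Xi^i_k .
\end{align*}
The last step uses $E_0[u^au^b]=\lambda^a\lambda^b+\one_{a=b}$, $E_0[z^au^c]=\one_{a=c}$ and \eqref{eq:matrices}.

Now define
\[
g^i_a=\gamma^i_{ab}w^b+\beta\big(p^i_a-E_\beta p^i_a\big).
\]
These functions are smooth and centered, and $\|g^i_a-\gamma^i_{ab}w^b\|_2\to0$. Let $R^i$ be defined by \eqref{eq:current}. It is centered, because all the other terms in \eqref{eq:current} are. By \eqref{eq:P} and $\bar u\equiv z$,
\begin{align*}
R^i&\equiv(z^a-\partial_a)p^i_a-D^a(p^i_a-E_\beta p^i_a)-z^aE_0p^i_a+O(\beta)\\
&=(z^a-w^a)(p^i_a-E_\beta p^i_a)+z^a\big(E_\beta p^i_a-E_0p^i_a\big)+O(\beta).
\end{align*}
The last line tends to zero in $L^2$, by \eqref{eq:taylor} and Lemma \ref{lem:static}. Centering does not increase the $L^2$ norm, so $\|R^i\|_2\to0$.
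\end{proof}

\end{document}
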